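# On the existence of dodecagonal quasipatterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct steady quasi-periodic solutions with twelvefold rotational symmetry for a general class of isotropic systems in the plane. Steady quasipatterns were known for equations of Swift–Hohenberg type and, subject to a transversality conjecture, for Rayleigh–Bénard convection.

We show that dodecagonal quasipatterns bifurcate under the generic conditions which make the bifurcation of hexagons transcritical. No variational structure is needed. We verify the conditions for the Brusselator, for semilinear elliptic equations, and for the Navier–Stokes equations of Bénard–Marangoni convection at every Prandtl number with at most one exception.

Since the symmetry fixes the wave vectors, small divisors cannot be avoided by varying frequencies. We control them by a multi-scale analysis based on counting lattice points near curves, and by a separate study of the phason modes.

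# Chapter I. Introduction

## 1. Steady patterns in isotropic media

We consider steady states $u:\mathbb R^2\to X$ of systems of the form
$$A(-i\nabla)u+B(-i\nabla)F(u,\mu)=0. \tag{1.1}$$
Here $A$ and $B$ are Fourier multipliers, $F$ acts pointwise, and $\mu$ is a real parameter. For reaction–diffusion systems $X$ is finite dimensional. For a fluid layer it is a space of functions of the vertical variable.

Our main example is convection driven by surface tension in the layer $\mathbb R^2\times(0,1)$, in Pearson's model [P]:
$$\begin{gathered}
\mathrm{Pr}^{-1}\operatorname{div}(U\otimes U)=\Delta U-\nabla q,\qquad \operatorname{div}U=0,\qquad \operatorname{div}(\vartheta U)=\Delta\vartheta+\mathrm{Ma}\,w,\\
U=0,\ \vartheta=0\ \text{ at }z=0,\qquad w=0,\ \partial_zU_h=-\nabla_x\vartheta,\ \partial_z\vartheta=0\ \text{ at }z=1 .
\end{gathered}\tag{1.2}$$
The velocity is $U=(U_h,w)$, and $\vartheta$ is the scaled deviation from the conductive temperature. The parameters are the Prandtl and Marangoni numbers.

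In such systems the trivial state loses stability to a whole circle of wave vectors at once. Restricting to a periodic lattice gives rolls, squares and hexagons by standard bifurcation theory. Experiments on vibrated fluids also show *quasipatterns*, with eightfold [CAL] and twelvefold [EF] symmetry. Their wave vectors generate a dense subgroup of the plane, so their perturbation series contain small divisors [RR]. Iooss and Rucklidge [IR1], who constructed approximate solutions, count quasipatterns among the outstanding problems of pattern formation.

Exact steady quasipatterns were obtained by Braaksma, Iooss and Stolovitch [BIS] for the Swift–Hohenberg equation. Superpositions of two hexagonal patterns were treated for equations of the same type in [I], [IR2]. These problems are scalar and self-adjoint. Braaksma and Iooss [BI] extended the method to Rayleigh–Bénard convection, but their theorem is conditional on a transversality conjecture. Melbourne, Rademacher, Rink and Zelik [MRRZ] treat general systems, including the Brusselator. Their solutions depend on time, and they do not claim the existence of equilibria.

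We prove an existence theorem for equilibria of general systems (1.1). To our knowledge it gives the first unconditional steady quasipatterns for a convection problem and for the Brusselator.

## 2. Statement of the main result

### 2.1 The quasilattice

Identify $\mathbb R^2$ with $\mathbb C$ and put
$$\zeta=e^{i\pi/6},\qquad \mathcal S=\{\zeta^j:0\le j<12\},\qquad \Gamma=\mathbb Z[\zeta].$$
The group $\Gamma$ has rank four and is dense in the plane. Let $m\mapsto m^*$ be the Galois automorphism $\zeta\mapsto\zeta^5$, and set $\|m\|=\max(|m|,|m^*|)$. We seek solutions
$$u(x)=\sum_{m\in\Gamma}u(m)e^{im\cdot x},$$
and we identify such a function with its sequence of coefficients.

### 2.2 Assumptions

Let $X,Y$ be complexifications of real Hilbert spaces on which $SO(2)$ acts orthogonally. The critical wave number is scaled to $1$. Derivatives of $F$ written without arguments are taken at $(0,0)$.

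**Assumption A1** (analyticity and symmetry). *The maps $A(\xi)\in\mathcal L(X)$ and $B(\xi)\in\mathcal L(Y,X)$ are bounded and holomorphic in a strip around $\mathbb R^2$ in $\mathbb C^2$. The map $F$, with values in $Y$, is holomorphic near $0\in X\times\mathbb C$ and real for real arguments, with $F(0,\mu)=0$ and $F_u=0$. For real $\xi$ and rotations $g$,*
$$\overline{A(\xi)}=A(-\xi),\qquad A(g\xi)=gA(\xi)g^{-1},\qquad F(gu,\mu)=gF(u,\mu),$$
*and $B$ has the same symmetries as $A$.*

**Assumption A2** (critical circle). *The operator $A(\xi)$ is invertible for real $\xi$ with $|\xi|\ne0,1$, uniformly for $|\xi|\ge2$. The operator $A(1)$ is Fredholm of index zero, with kernel spanned by a unit vector $\phi$. For $p=1$ or $p=2$ we have $\|A(\xi)^{-1}\|\asymp\big||\xi|-1\big|^{-p}$ near the unit circle.*

**Assumption A3** (mean flow). *There is a real orthogonal projection $P$ of finite rank, commuting with rotations, such that $A(0)+P$ is invertible and, near $\xi=0$,*
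$$PA(\xi)=s(\xi)P,\qquad PB(\xi)=O(|\xi|^2),$$
*where $s$ is scalar and $s(\xi)\asymp|\xi|^2$ for real $\xi$.*

If $A(0)$ is invertible, A3 holds with $P=0$. In (1.2), $P$ accounts for the mean pressure gradient.

For $\sigma\in\mathcal S$ let $\phi_\sigma$ be the image of $\phi$ under the rotation taking $1$ to $\sigma$. We fix the phase of $\phi$ so that $\bar\phi=\phi_{-1}$. Let $\phi^*\neq0$ be a functional annihilating the range of $A(1)$.

**Assumption A4** (non-degeneracy). *We have $\phi^*B(1)F_{u\mu}\phi\ne0$. Normalizing this number to $1$,*
$$a:=\phi^*B(1)F_{uu}[\phi_{\zeta^2},\phi_{\zeta^{-2}}]\ne0 .$$

Let $v_*$ be the sequence equal to $\phi_\sigma$ at $\sigma\in\mathcal S$ and zero elsewhere. It solves the linearized equation at $\mu=0$.

### 2.3 The theorem

**Theorem 2.1.** *Assume A1–A4. There are $\alpha>0$, a compact set $\mathcal E\subset\mathbb R$, and a continuous family $(u_\epsilon,\mu_\epsilon)_{\epsilon\in\mathcal E}$ of real solutions of (1.1), invariant under rotation by $\pi/6$, such that*
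$$\operatorname{mes}([-r,r]\setminus\mathcal E)\le\exp(-r^{-\alpha})\quad\text{for all small }r>0, \tag{2.2}$$
$$\mu_\epsilon=-a\epsilon+O(\epsilon^2),\qquad \sum_{m\in\Gamma}e^{\|m\|^{0.99}}|u_\epsilon(m)-\epsilon v_*(m)|=O(\epsilon^2). \tag{2.3}$$
*For $\epsilon\neq0$ the function $u_\epsilon$ has no nonzero period.*

**Theorem 2.4.** *Such families of smooth dodecagonal quasipatterns bifurcate in each of the following problems.*

(a) *System (1.2) at the critical Marangoni number, for all $\mathrm{Pr}\in(0,\infty]$ with at most one exception.*

(b) *The Brusselator with positive constants,*
$$D_1\Delta u_1+\mathsf A-(\mathsf B+1)u_1+u_1^2u_2=0,\qquad D_2\Delta u_2+\mathsf Bu_1-u_1^2u_2=0,$$
*at the Turing threshold $\mathsf B=(1+\mathsf A\sqrt{D_1/D_2})^2$, provided $\mathsf A^2D_1\ne D_2$.*

(c) *After a dilation of $x$, the equation $\Delta u+f(u)=0$ at any constant $u_0$ where $f$ is analytic, $f(u_0)=0$, $f'(u_0)>0$ and $f''(u_0)\ne0$.*

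**Remark 2.5.** The number $a$ is the usual quadratic coefficient of the amplitude equations for hexagons. It vanishes in Boussinesq Rayleigh–Bénard convection, so we do not settle the conjecture in [BI]. We make no claim about other orders of symmetry or about stability.

## 3. Overview of the analysis

We use a Newton scheme on the Fourier lattice, as in Craig and Wayne [CW] and Bourgain [B]. The linearized operator belongs to a family $T(\theta)$, $\theta\in\mathbb R^2$, in which shifting $\theta$ by $m\in\Gamma$ translates the lattice. As in [BI], we work with $H=TT^*$. The bottom of its spectrum can only rise when the domain shrinks, so boundaries create no resonances.

The first task is to estimate $H^{-1}$ at fixed wave vectors. Our multi-scale analysis is of the type in [FS], [BGS], and uses Cartan's estimate. It requires that a box of size $L$ contain far fewer than $L$ resonant sites. We show that the resonant $\theta$ meet every line in a very small set, and deduce the bound $L^{2/3}$ by Jarník's convexity argument [J]. The passage from estimates on all lines to a sublinear count is due to Bourgain and Kachkovskiy [BK], for two-particle Schrödinger operators. Local inverses are combined by the parametrix from Kriecherbauer's coupling lemma [K].

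The second task is to remove resonances by varying the amplitude. This fails near $\theta=0$. Translations of the four-dimensional torus on which the pattern lives give four null vectors, the phason modes, at every amplitude. Following Moser [M], we obtain these vectors by differentiating the approximate solution. We then show that they separate from zero at order $|\theta|^2$ in every direction. Formal phase equations for quasipatterns appear in [ER].

Chapter II contains the multi-scale analysis and the Newton scheme. Chapter III treats the phasons and measures the excluded amplitudes. The appendix proves Theorem 2.4 and the counting lemma.

# Chapter II. The Small Divisor Problem

## 4. Notation and definitions

**A) The lattice.** Let $Q(N)=\{m\in\Gamma:\|m\|\le N\}$. It has $O(N^4)$ elements and is invariant under rotation by $\pi/6$.

The numbers $|m|^2$, $|m|^2-1$ and $2\det(m,n)$ lie in $\mathbb Z[\sqrt3]$, whose nonzero elements satisfy $|xx^*|\ge1$. By Kronecker's theorem, $|m|=1$ only for $m\in\mathcal S$. Whenever the respective left side is nonzero, we therefore have
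$$|m|\ge\|m\|^{-1},\qquad \big||m|^2-1\big|\ge(1+\|m\|)^{-2},\qquad |\det(m,n)|\ge(4\|m\|\|n\|)^{-1}. \tag{4.1}$$

**B) Norms.** Put $\kappa=0.99$. For sequences and matrices on $\Gamma$ define
$$\|v\|_\beta=\sum_m e^{\beta\|m\|^\kappa}|v(m)|,\qquad [R]_\beta=\sum_m e^{\beta\|m\|^\kappa}\sup_n\|R(n+m,n)\|.$$
The first norm defines a space $\mathcal X_\beta$ and is submultiplicative under convolution. Thus $F$ acts holomorphically near $0$, uniformly for $0\le\beta\le3$. The second norm is submultiplicative and invariant under adjoints. It bounds the operator norms on $\ell^2$ and on $\mathcal X_{\beta'}$ for $0\le\beta'\le\beta$. An unmarked norm of a sequence or matrix refers to $\ell^2$. We write $R_D$ for the restriction to $D\subset\Gamma$.

**C) The symbol.** By A2 and A3,
$$\|A(\xi)^{-1}\|\le C+C\operatorname{dist}(|\xi|,\{0,1\})^{-2}. \tag{4.2}$$
For every real $\xi$ there is an orthogonal projection $\Pi_\xi$ of bounded rank with
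$$A(\xi)A(\xi)^*+\Pi_\xi\ge c>0. \tag{4.3}$$
Indeed, take $P$ near the origin, the projection onto $\ker A(\xi/|\xi|)^*$ near the circle, and $0$ elsewhere.

We will use the following identities. Let $\Pi$ be an orthogonal projection such that $G=(H+\Pi)^{-1}$ exists, and put $\Sigma=I-\Pi G$ on the range of $\Pi$. Then $H$ is invertible if and only if $\Sigma$ is, and
$$\Sigma^{-1}=I+\Pi H^{-1},\qquad H^{-1}=G+G\Sigma^{-1}\Pi G. \tag{4.4}$$

For $y\in\mathbb C^{\mathcal S}$ define sequences supported on $\mathcal S$ by
$$(\phi y)(\sigma)=y(\sigma)\phi_\sigma,\qquad(\iota y)(\sigma)=y(\sigma)B(\sigma)F_{u\mu}\phi_\sigma .$$
Define maps into $\mathbb C^{\mathcal S}$ by $(\varpi v)(\sigma)=\langle v(\sigma),\phi_\sigma\rangle$ and $(\phi^*v)(\sigma)=\phi_\sigma^*v(\sigma)$, where $\phi_\sigma^*$ is the rotated functional.

Let $\mathbf A,\mathbf B$ be the diagonal operators with entries $A(m),B(m)$, except that $\mathbf A$ has the entry $A(0)+P$ at $m=0$. In (1.1) this change only adds the normalization $Pu(0)=0$. The diagonal operator $\mathbf A^\circ=\mathbf A+\iota\varpi$ has invertible entries, and
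$$\|\mathbf A^\circ(m)^{-1}\|\le C(1+\|m\|)^4,\qquad(\mathbf A^\circ)^{-1}\iota=\phi,\qquad\varpi(\mathbf A^\circ)^{-1}=\phi^*. \tag{4.5}$$

Let $\iota_1,\varpi_1$ be the components of $\iota,\varpi$ at $\sigma=1$. For $(\xi,\mu)$ near $(1,0)$ put
$$A_\mu(\xi)=A(\xi)+\mu B(\xi)F_{u\mu},\qquad d(\xi,\mu)=1-\varpi_1(A_\mu(\xi)+\iota_1\varpi_1)^{-1}\iota_1 .$$
The inversion formula for rank one perturbations, with A2 and A4, gives a constant $d_0\neq0$ such that
$$\|A_\mu(\xi)^{-1}\|\asymp|d(\xi,\mu)|^{-1},\quad\partial_\mu d(1,0)=1,\quad d(1+\theta,0)=d_0\theta_1^p+O(|\theta|^{p+1}). \tag{4.6}$$

**D) Scales.** Let
$$N_{k+1}=N_k^{1.1},\qquad Q_k=Q(N_k),\qquad J=80,\qquad\tau=1.1^{-J}<10^{-3}.$$
Thus $N_{k-J}=N_k^\tau$. For $k\ge7J$ put
$$\delta_k=e^{-N_{k-J}},\qquad\eta_k=e^{-N_{k-4J}},\qquad\rho_k=e^{-N_{k-7J}}.$$
We first choose $N_0$ large, then $\eta_*>0$ small, and finally an index $k_0$ large. Constants $c,C$ do not depend on these choices. Inequalities between fixed powers of $N_k$, or between their exponentials, are used without comment when they hold for large $N_0$.

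## 5. The induction statement

Let $V$ be a sequence in $\mathcal L(X,Y)$ with $\|V\|_1\le\eta_*$. Define
$$T(\theta)(m,n)=A(\theta+m)\delta_{mn}+B(\theta+m)V(m-n),\qquad H(\theta)=T(\theta)T(\bar\theta)^*.$$
The matrix $H$ is holomorphic in $\theta$, and $H(\theta+m)$ is the translate of $H(\theta)$ by $m$. For real $\theta$ it is nonnegative. It differs from the diagonal matrix with entries $AA^*(\theta+m)$ by $O(\eta_*)$ in $[\,\cdot\,]_1$. In particular $\|H(m,n)\|\le e^{-\|m-n\|^\kappa}$ for $m\neq n$.

**Definition 5.1.** For real $\theta$ let $\lambda_k(\theta)=\inf\operatorname{spec}H_{Q_k}(\theta)$. We call $\theta$

- *$k$-resonant* if $\lambda_k(\theta)<\exp(-N_k^{0.8})$;
- *nearly $k$-resonant* if $\lambda_k(\theta)<\exp(-\frac12N_k^{0.8})$;
- *$k$-good* if it is not $k$-resonant and $\|H_D(\theta)^{-1}(m,0)\|\le\exp(-N_k^{0.9})$ whenever $0,m\in D\subset Q_k$ and $\|m\|\ge N_k/2$;
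- *$k$-bad* if it is not $k$-good.

Note that $H_D(\theta)\ge\lambda_k(\theta)$ for every $D\subset Q_k$.

**Proposition 5.2.** *The following statements hold for every $k\ge0$.*

$(1)_k$ *On each segment of length one, the nearly $k$-resonant points have measure at most $\exp(-N_k^{0.05})$.*

$(2)_k$ *If $\theta$ is $k$-bad, then $\theta+m$ is $l$-resonant for some $m\in Q(2N_k)$ and some $l\geq0$ with $k-J<l\le k$.*

$(3)_k$ *For every $\theta$ and $N_k\le L\le N_{k+8J}$, at most $N_k^{27}L^{2/3}$ points of $\theta+Q(L)$ are $k$-bad.*

The proof, given in Section 6, uses three lemmas.

**Lemma 5.3.** *Let $D$ be finite, $m\in D$, and let $\theta+m$ be $k$-good. Put $N=N_k$, $D'=D\cap(m+Q_k)$ and*
$$E_k(r)=\exp\big(-\tfrac12N^{0.9}-\tfrac14(r-N)^\kappa\big).$$
*For $n\in D\setminus D'$ and $u\in\ell^2(D)$,*
$$\sum_{n'\in D'}e^{-\|n-n'\|^\kappa}\|H_{D'}^{-1}(n',m)\|\le E_k(\|n-m\|), \tag{5.4}$$
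$$|u(m)|\le e^{N^{0.8}}\|1_{D'}H_Du\|+\sum_{n\in D\setminus D'}E_k(\|n-m\|)\,|u(n)|. \tag{5.5}$$

*Proof.* Let $r=\|n-m\|>N$. The terms of (5.4) with $\|n'-m\|<N/2$ are at most $\exp(N^{0.8}-(r/2)^\kappa)$. The others are at most $\exp(-N^{0.9}-(r-N)^\kappa)$. There are $O(N^4)$ terms, so (5.4) follows. The resolvent identity and self-adjointness give (5.5). ∎

**Lemma 5.6.** *Let $j\le k\le j+8J$. Let $\Pi$ be the direct sum of the $\Pi_{\theta+m}$ over those $m\in Q_k$ for which $\theta+m$ is $j$-bad. Then $H_{Q_k}(\theta)+\Pi\ge e^{-N_j}$.*

*Proof.* Write $H=H_{Q_k}(\theta)$. At a bad site, (4.3) gives
$$|u(m)|\le C(\|Hu\|+\|\Pi u\|)+C\eta_*\max|u|.$$
At a good site use (5.5). Together these give $\max|u|\le2e^{N_j^{0.8}}(\|Hu\|+\|\Pi u\|)$. Since $0\le H\le C$, we obtain
$$\|u\|^2\le CN_k^4e^{2N_j^{0.8}}\langle(H+\Pi)u,u\rangle. \qquad ∎$$

**Lemma 5.7.** *Suppose that $\theta$ is $(k+1)$-bad but not $(k+1)$-resonant. Then $\theta+Q_{k+1}$ contains at least $N_{k+1}/(200N_k)$ points which are $k$-bad and have mutual $\|\cdot\|$-distance at least $18N_k$.*

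*Proof.* Put $N=N_k$, $N'=N_{k+1}$ and $r_i=20iN$ for $1\le i\le I:=\lfloor N'/(50N)\rfloor$. Call $i$ *clean* if $\theta+n$ is $k$-good whenever $|\|n\|-r_i|\le N$. It suffices to show that $\theta$ would be $(k+1)$-good if at least $I/2$ indices were clean.

Let $0\in D\subset Q_{k+1}$, and let $H_Du$ be a unit vector supported at $0$. We know that $\|H_D^{-1}\|\le e^{N^{0.88}}$. Put
$$b=N^{0.9}/8,\qquad\varphi(m)=b\cdot\#\{i\text{ clean}:r_i<\|m\|\}.$$
Let $m_0$ maximize $e^{\varphi}|u|$. We claim that $\varphi(m_0)=0$.

Otherwise let $i$ be the largest clean index with $r_i<\|m_0\|$, and put $x(n)=|\|n\|-r_i|$. By maximality,
$$|u(n)|\le e^{b+bx(n)/(20N)}|u(m_0)|.$$
Also $bx/(20N)\le x^\kappa/8$ for $0\le x\le2N'$. If $x(n)\le N$, we may apply (5.5) at $n$, and its first term vanishes. This gives $|u(n)|\le e^{-2b}|u(m_0)|$. Combining the two bounds,
$$e^{-x(n)^\kappa}|u(n)|\le e^{-2b}|u(m_0)|\qquad\text{for all }n\in D.$$

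Let $\chi$ be the indicator of $\{\|n\|>r_i\}$. Then $H_D\chi u=[H_D,\chi]u$. The commutator couples $n$ only to sites at distance at least $x(n)$. Hence
$$|u(m_0)|\le CN'^8e^{N^{0.88}-2b}|u(m_0)|,$$
which is impossible. This proves the claim.

It follows that $|u(m)|\le\exp(N^{0.88}-\varphi(m))$. If $I/2$ indices are clean and $\|m\|\ge N'/2$, then $\varphi(m)\ge bI/2\ge cN$. Since $N'^{0.9}=N^{0.99}$, the point $\theta$ is $(k+1)$-good. ∎

## 6. Proof of the induction statement

We use Cartan's estimate [L, Lecture 11] in the following form. Let $f$ be holomorphic in the unit disc with $|f|\le1$, and let $|f(z_1)|\ge e^{-L}$ for some $|z_1|\le1/20$ and $L\ge1$. Then
$$\operatorname{mes}\{x\in[-\tfrac1{20},\tfrac1{20}]:|f(x)|\le e^{-t}\}\le Ce^{-ct/L}.$$

**Lemma 6.1.** *Let $k>9J$ and assume $(3)_{k-8J}$. Let $\mathsf H(z)$ be holomorphic for $|z-z_0|<\rho_k/2$, where $z_0$ is real. Suppose that $\mathsf H(z_0)=H_{Q_k}(\theta)$ for some real $\theta$, and that $\|\mathsf H(z)-\mathsf H(z_0)\|\le C\rho_k$.*

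*If the real interval $I=\{|z-z_0|<\rho_k/40\}$ contains a point $z_1$ with $\|\mathsf H(z_1)^{-1}\|\le\delta_k^{-30}$, then*
$$\operatorname{mes}\{z\in I:\|\mathsf H(z)^{-1}\|>\exp(\tfrac12N_k^{0.8})\}\le\rho_k\exp(-N_k^{0.09}).$$

*Proof.* Take $\Pi$ from Lemma 5.6 with $j=k-8J$. Its rank $n$ is at most $N_k^{0.7}$ by $(3)_j$. Put $K=\delta_k^{-30}$. Since $\rho_k\ll e^{-N_j}$, we have $\|(\mathsf H(z)+\Pi)^{-1}\|\le K$ on the whole disc.

Set $f=(2K)^{-n}\det\Sigma$. By (4.4) and Cramer's rule,
$$|f|\le1,\qquad|f(z_1)|\ge(2K)^{-2n},\qquad\|\mathsf H^{-1}\|\le2K/|f|.$$
Apply Cartan's estimate with $L=CN_k^{0.7+\tau}$ and $t=N_k^{0.8}/3$. ∎

*Proof of Proposition 5.2.*

*Step 1: $(1)_k$ and $(2)_k$ for $k\le9J$.* Let $\eta_*$ be small. If $\theta$ is nearly $k$-resonant, then (4.2) puts some $\theta+m$, $m\in Q_k$, within $C\exp(-N_k^{0.8}/8)$ of the unit circle or of the origin. On a line these $\theta$ have measure at most $CN_k^4\exp(-N_k^{0.8}/16)$. This proves $(1)_k$.

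If $\theta$ is not $k$-resonant, the off-diagonal entries of $H_D^{-1}$ are $O(\eta_*\exp(2N_k^{0.8}))$. So $\theta$ is $k$-good, and $(2)_k$ holds.

*Step 2: $(2)_k$ and $(1)_l$ for $l\le k$ imply $(3)_k$.* Fix $l\ge0$ with $k-J<l\le k$, and put $N=N_l$. All $l$-resonant points satisfy $|\theta|\le N+2$. Cover this disc by $O(N^2)$ squares of a small fixed side $r$.

For a square with centre $\theta_0$, let $\Pi=\bigoplus_{m\in Q_l}\Pi_{\theta_0+m}$. By (4.3), $(H_{Q_l}(\theta)+\Pi)^{-1}$ is holomorphic and bounded by $C$ on the complex ball $|\theta-\theta_0|<100r$. If $\Pi=0$, the square contains no resonant point. Otherwise $\Sigma(\theta)$ is a matrix of size $O(N^4)$. On the doubled square it differs by at most $e^{-N}$ from its Taylor polynomial $\tilde\Sigma$ of degree $\lfloor N\rfloor$.

For real $\theta$ define
$$\mathsf q=|\det\tilde\Sigma|^2-\exp(-\tfrac32N^{0.8})\,\|\operatorname{adj}\tilde\Sigma\|_{HS}^2 .$$
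This is a real polynomial of degree $O(N^5)$. By (4.4), within the doubled square,
$$\{l\text{-resonant}\}\subset\{\mathsf q\le0\}\subset\{\text{nearly }l\text{-resonant}\}.$$
By $(1)_l$ we may apply Lemma 12.1. Summing over the squares, $\theta+Q(3L)$ contains at most $CN^{22}L^{2/3}$ points which are $l$-resonant. By $(2)_k$, each accounts for at most $CN_k^4$ points which are $k$-bad. Summing over $l$ gives $(3)_k$.

*Step 3: $(2)_k$ for $k>9J$.* Suppose that $\theta$ violates $(2)_k$. Apply Lemma 5.7 to $\theta$, then to each of the resulting points, and so on, $J$ times in all. The descendants of an $l$-bad point stay within distance $2N_l$ of it. Hence the hypothesis of the lemma holds each time, and the final descendants are distinct.

We obtain $200^{-J}N_k^{1-\tau}$ points of $\theta+Q(2N_k)$ which are $(k-J)$-bad. But $(3)_{k-J}$ allows at most $N_k^{0.7}$.

*Step 4: $(1)_k$ for $k>9J$.* Cover the segment by $O(1/\rho_k)$ intervals of radius $\rho_k/40$. On any one of them, consider the $\theta$ for which $\theta+Q_k$ contains a $(k-J)$-bad point. By $(2)_{k-J}$ and the earlier statements $(1)_l$, they have measure at most
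$$CN_k^4\exp(-N_{k-2J}^{0.05})<\rho_k/40.$$
At any other point, Lemma 5.6 gives $\lambda_k\ge\delta_k$. Lemma 6.1 therefore applies to each interval, and summation gives $(1)_k$. ∎

## 7. The Newton scheme

We put $u=\epsilon v$ and treat $\mu$ as a function of $v$:
$$\mu(v)=(\varpi v)(1)-1,\qquad\Psi(v,\epsilon)=\mathbf Av+\epsilon^{-1}\mathbf BF(\epsilon v,\mu(v)).$$
The map $\Psi$ is holomorphic near $(v_*,0)$ and vanishes at that point. Call a sequence *symmetric* if it is invariant under rotation by $\pi/6$, and *real* if $v(-m)=\overline{v(m)}$. For real symmetric $v$ the number $\mu(v)$ is real. On symmetric sequences $D_v\Psi(v_*,0)=\mathbf A^\circ$.

Let $\beta_k=1+1/k$, $\epsilon_0=\rho_{k_0+2J}/100$ and $\mathcal E_{k_0}=[-\epsilon_0,\epsilon_0]$. For $k\ge k_0$ we construct symmetric sequences $v_k(\epsilon)$, real for real $\epsilon$. They are holomorphic in the complex $\rho_k$-neighbourhood $U_k$ of a compact set $\mathcal E_k$, and satisfy
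$$\|v_{k_0}-v_*\|_2\le C|\epsilon|,\qquad\|v_{k+1}-v_k\|_{\beta_k}\le|\epsilon|e^{-N_k^{0.9}}, \tag{7.1}$$
$$1_{Q_k}\Psi(v_k,\epsilon)=0,\qquad\|\Psi(v_k,\epsilon)\|_{\beta_k}\le|\epsilon|e^{-N_k^{0.95}}. \tag{7.2}$$

Write $\mu_k=\mu(v_k)$ and $V_k=F_u(\epsilon v_k,\mu_k)$. We also write $V_k$ for convolution with this sequence. Since $\|V_k\|_{\beta_k}\le C|\epsilon|$, Proposition 5.2 applies to it. Define
$$\mathcal E_{k+1}=\{\epsilon\in\mathcal E_k:\text{no }m\in Q_{k+10J}\setminus Q(3N_k)\text{ is nearly }k\text{-resonant for }V_k(\epsilon)\}. \tag{7.3}$$

We record some consequences of (7.1) and (7.2). By summation and Cauchy's estimate,
$$\|V_k-V_l\|_1\le e^{-N_l^{0.9}}\quad(l<k),\qquad\|\partial_\epsilon V_k\|_{\beta_k}\le C\quad\text{if }\operatorname{dist}(\epsilon,\mathcal E_k)\le\rho_k/2. \tag{7.4}$$
The only way to write $1$ as a sum of two elements of $\mathcal S$ is $\zeta^2+\zeta^{-2}$. Applying $\phi^*$ to the first equation in (7.2) therefore gives
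$$\mu_k=-a\epsilon+O(\epsilon^2),\qquad V_k=-a\epsilon F_{u\mu}1_{\{0\}}+\epsilon F_{uu}[v_*,\cdot\,]+O(\epsilon^2), \tag{7.5}$$
with the last error measured in $\|\cdot\|_1$.

### 7.1 The first step

We have $\|\Psi(v_*,\epsilon)\|_3\le C|\epsilon|$. Hence $\|(\mathbf A^\circ)^{-1}\Psi(v_*,\epsilon)\|_2\le C|\epsilon|$ by (4.5). Consider
$$w\mapsto w-(\mathbf A^\circ)^{-1}1_{Q_{k_0}}\Psi(v_*+w,\epsilon)$$
on symmetric sequences supported in $Q_{k_0}$ with $\|w\|_2\le2C|\epsilon|$. Its derivative is $O(N_{k_0}^4\rho_{k_0})$, so it is a contraction. Its fixed point defines $v_{k_0}=v_*+w$. The residual is $O(\epsilon)$ in $\mathcal X_2$ and vanishes on $Q_{k_0}$. This gives (7.2).

### 7.2 A right inverse

Suppose that $v_k$ has been constructed. Put $\Lambda=Q_{k+1}$, $\nu=\tau^8$, and
$$T^\circ(\epsilon)=\mathbf A^\circ+\mathbf BV_k(\epsilon),\qquad H^\circ=\big(T^\circ(\epsilon)T^\circ(\bar\epsilon)^*\big)_\Lambda .$$

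**Lemma 7.6.** *If $\operatorname{dist}(\epsilon,\mathcal E_k)\le\rho_k/2$, then $H^\circ$ is invertible and*
$$\|(H^\circ)^{-1}f\|_\beta\le C\big\|e^{\|\cdot\|^\nu}f\big\|_\beta,\qquad0\le\beta\le\beta_k. \tag{7.7}$$
*The same holds if the entry $B(0)$ of $\mathbf B$ is replaced by any operator of norm at most $C$.*

*Proof.* First let $\epsilon\in\mathcal E_k$. We define a matrix $\mathcal P$ column by column and write $H^\circ\mathcal P=I+E$. Column $m$ is measured in the $\ell^1$ norm with weight $\exp\beta(\|n\|^\kappa-\|m\|^\kappa)$. It suffices to bound this norm by $Ce^{\|m\|^\nu}$ for $\mathcal P$ and by $1/2$ for $E$. Then $\mathcal P(I+E)^{-1}$ is a right inverse of the self-adjoint operator $H^\circ$, and it satisfies (7.7).

If $\|m\|\le N_{k_0+10J}$, column $m$ of $\mathcal P$ has the single entry $(\mathbf A^\circ(m)\mathbf A^\circ(m)^*)^{-1}$, on the diagonal. Both bounds follow from (4.5), since $\epsilon_0N_{k_0+10J}^8\ll1$.

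Otherwise $N_i<\|m\|\le N_{i+1}$ with $k_0+10J\le i\le k$. Put $j=i-8J$ and $N=N_j\le\|m\|^\nu$. We claim that $m$ is $j$-good for $V_k$. If not, $(2)_j$ gives an $l$-resonant point $m'$ with $j-J<l\le j$ and $\|m'-m\|\le2N$. Then $k_0<l<k$ and $m'\in Q_{l+10J}\setminus Q(3N_l)$. This contradicts (7.3) and (7.4).

The set $D'=\Lambda\cap(m+Q_j)$ misses $\mathcal S\cup\{0\}$, so $H^\circ_{D'}=H_{D'}(0)$. Let column $m$ of $\mathcal P$ be that of $H_{D'}(0)^{-1}$. Then column $m$ of $E$ vanishes on $D'$. Write $r=\|n-m\|$.

For $r\le N^2$ the weight is at most $e^2$, because $\|n\|^\kappa-\|m\|^\kappa\le r\|m\|^{-0.01}\le1$. So the column of $\mathcal P$ has norm at most $CN^4e^{N^{0.8}}\le e^{\|m\|^\nu}$. By (5.4), this range of $r$ contributes at most $1/4$ to $E$.

For $r>N^2$ use the inequality $(x+y)^\kappa\le x^\kappa+y^\kappa-0.01\min(x,y)^\kappa$. For $n'\in D'$ it gives
$$(\|m\|+r)^\kappa-\|m\|^\kappa\le\|n-n'\|^\kappa+N^\kappa-0.01N^{2\kappa}.$$
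Since $[H^\circ]_{\beta_k}\le C$, this range contributes at most
$$CN^4\exp(N^{0.8}+2N^\kappa-0.01N^{2\kappa})\le1/4.$$

This proves the lemma on $\mathcal E_k$. There the inverse has norm at most
$$K_k:=C\exp(N_{k+1-8J})$$
on $\mathcal X_\beta$. Since $K_k\rho_k\ll1$, a Neumann series and (7.4) extend the result to the stated neighbourhood. The proof used only the norm of $B(0)$. ∎

Define $\mathcal G=T^\circ(\bar\epsilon)^*(H^\circ)^{-1}1_\Lambda$. Then $1_\Lambda T^\circ\mathcal G=1_\Lambda$. The operator $\mathcal G$ is holomorphic in $\epsilon$ and preserves symmetric sequences. For real $\epsilon$ it also preserves real ones. Its norm on $\mathcal X_\beta$ is $O(K_k)$. For fixed $\beta'<\beta$, it is bounded from $\mathcal X_\beta$ to $\mathcal X_{\beta'}$ *uniformly in $k$*.

### 7.3 The construction of $v_{k+1}$

For symmetric $w$ we have
$$D_v\Psi(v_k,\epsilon)w=T^\circ w+(\varpi w)(1)\,h,$$
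where $h=\epsilon^{-1}\mathbf BF_\mu(\epsilon v_k,\mu_k)-\mathbf BF_{u\mu}v_*$ satisfies $\|h\|_{\beta_k}\le C|\epsilon|$. Moreover $|\varpi\mathcal Gf|\le C\|f\|_{\beta_k}$.

For $\epsilon\in U_{k+1}$ consider
$$f\mapsto f-1_\Lambda\Psi(v_k+\mathcal Gf,\epsilon)$$
on symmetric $f$ supported in $\Lambda$ with $\|f\|_{\beta_k}\le2|\epsilon|e^{-N_k^{0.95}}$. Its derivative is $O(|\epsilon|+K_k^2\|f\|_{\beta_k})$. By (7.2) it is a contraction of this ball.

Put $v_{k+1}=v_k+\mathcal Gf$ at the fixed point. Then (7.1) holds. The residual vanishes on $Q_{k+1}$ and is $O(\epsilon)$ in $\mathcal X_{\beta_k}$. Its norm in $\mathcal X_{\beta_{k+1}}$ is therefore at most $C|\epsilon|\exp(-N_{k+1}^\kappa/(k+1)^2)$. This proves (7.2) for $k+1$.

# Chapter III. The Resonant Amplitudes

Throughout this chapter $I_k$ is the real $\rho_k/40$-neighbourhood of $\mathcal E_k$. Unless stated otherwise, $T$ and $H$ are formed with $V_k(\epsilon)$.

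## 8. The phason modes

**Lemma 8.1.** *Let $|\omega|=1$ and $\delta_k\le t\le\delta_{k-2J}$. If $\epsilon\in I_k$ and $|\epsilon|\ge t^{1/10}$, then $H_{Q_{k+1}}(t\omega)\ge t^{10}$.*

*Proof.* We construct a right inverse of $1_\Lambda T(t\omega)$, where $\Lambda=Q_{k+1}$. Multiply row $m=0$ of $T(t\omega)$ by $1-P+s(t\omega)^{-1}P$. By A3 the resulting matrix is holomorphic in a fixed disc around $t=0$:
$$\tilde T(t)=T_0+tT_1+t^2T_2+O(t^3).$$
Lemma 7.6 applies to $T_0+\iota\varpi$. Let $\mathcal G$ be the corresponding right inverse and put $\ell=\varpi\mathcal G$. On $\Lambda$ we have
$$T_0\mathcal Gf=f-\iota\ell f. \tag{8.2}$$
The words *even* and *odd* refer to rotation by $\pi$. This rotation conjugates $\tilde T(t)$ to $\tilde T(-t)$. Thus $T_0$ and $\mathcal G$ preserve parity, and $T_1$ reverses it.

In this proof a sequence is $O(x)$ if its $\mathcal X_\beta$ norm is at most $C_\beta|x|$ for every $\beta<1$. Both $\mathcal G$ and $(\mathbf A^\circ)^{-1}$ preserve this property. For $f=O(1)$,
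$$\mathcal Gf=(\mathbf A^\circ)^{-1}1_\Lambda f+O(\epsilon),\qquad\ell f=\phi^*f-\phi^*\mathbf BV_k\mathcal Gf. \tag{8.3}$$
The second formula, and the first on $\Lambda$, follow from (8.2) and (4.5). Outside $\Lambda$ the first follows from the definition of $\mathcal G$ and (7.7).

*Step 1: The reduced matrix.* Put $\mathcal M=I-\ell\iota$, so that $T_0\mathcal G\iota=\iota\mathcal M$ on $\Lambda$. By (8.3) and (7.5),
$$\mathcal M=a\epsilon\mathcal L+O(\epsilon^2),\qquad(\mathcal Ly)(\sigma)=y(\zeta^2\sigma)+y(\zeta^{-2}\sigma)-y(\sigma).$$
The set $\mathcal S$ consists of two regular hexagons. On each, $\mathcal L$ has eigenvalues $1,0,-2,-3$ on the angular harmonics $0,\pm1,\pm2,3$, respectively. In particular $\mathcal M$ has an inverse of size $O(1/\epsilon)$ on even vectors.

The kernel $\mathcal Z$ of $\mathcal L$ has dimension four. Since $\zeta^2+\zeta^{-2}=1$, it consists of the restrictions to $\mathcal S$ of the additive maps $\chi:\Gamma\to\mathbb C$.

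*Step 2: Expansion of the null vectors.* For $\chi\in\mathcal Z$ of norm one, put $\psi(m)=\chi(m)v_k(m)$. Then $\psi$ is odd and $\psi=\phi\chi+O(\epsilon)$. Multiplication by $\chi$ is a derivation for convolution, so
$$T_0\psi=\chi\,\Psi(v_k,\epsilon)=O(t^3)$$
by (7.2). This includes the modified row $m=0$, where both sides vanish.

The vector $\ell T_1\psi$ is even. We may therefore define
$$y_1=-\mathcal M^{-1}\ell T_1\psi,\qquad w_1=\mathcal G(\iota y_1-T_1\psi),\qquad f_2=T_1w_1+T_2\psi.$$
By (8.2), $T_0w_1=-T_1\psi$ on $\Lambda$. Put $w_\chi=\psi+tw_1-t^2\mathcal Gf_2$ and $\mathcal D\chi=\ell f_2$, and extend these definitions linearly in $\chi$. On $\Lambda$ we obtain
$$\tilde T(t)w_\chi=t^2\iota\mathcal D\chi+O(t^3|\chi|/\epsilon). \tag{8.4}$$

*Step 3: Non-degeneracy.* We claim that
$$\mathcal D=\epsilon^{p-2}(\mathcal D_0+O(\epsilon)),$$
where the compression of $\mathcal D_0$ to $\mathcal Z$ is invertible, uniformly in $\omega$. Let $\Omega=\operatorname{diag}(\omega\cdot\sigma)$. Write $T_i=\mathbf A_i+O(\epsilon)$ for $i=1,2$, where $\mathbf A_i$ is the diagonal contribution of $A$.

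*Case $p=2$.* Expanding $d$ in (4.6) gives
$$\phi^*\mathbf A_1\phi=0,\qquad\phi^*\big(\mathbf A_2-\mathbf A_1(\mathbf A^\circ)^{-1}\mathbf A_1\big)\phi=d_0\Omega^2.$$
By (8.3) we get $y_1=O(1)$ and $\mathcal D_0=d_0\Omega^2$. On each hexagon $\chi$ is a linear function of $\sigma$, and $\omega\cdot\sigma$ vanishes on at most one pair of opposite vertices. Thus $\Omega\chi=0$ forces $\chi=0$. The compression of $\Omega^2$ is positive definite, uniformly by compactness.

*Case $p=1$.* Now $\phi^*\mathbf A_1\phi=d_0\Omega$, and (8.3) gives
$$\mathcal D_0=-\frac{d_0^2}a\,\Omega\mathcal L^{-1}\Omega.$$
Let $\gamma$ be the angle from $\omega$ to $\sigma$. On each hexagon, $\Omega\mathcal L^{-1}\Omega$ acts by
$$\cos\gamma\mapsto\tfrac38\cos\gamma-\tfrac18\cos3\gamma,\qquad\sin\gamma\mapsto-\tfrac18\sin\gamma-\tfrac18\sin3\gamma.$$
Its compression has eigenvalues $3/8$ and $-1/8$. The claim follows.

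*Step 4: Conclusion.* By Steps 1 and 3, every $z\in\mathbb C^{\mathcal S}$ has a unique representation
$$z=\mathcal My+\mathcal D\chi,\qquad y\in\mathcal Z^\perp,\quad\chi\in\mathcal Z,$$
with $|\epsilon||y|+|\chi|\le C|z|$. Put $\mathcal Wz=\mathcal G\iota y+t^{-2}w_\chi$. By (8.4), $\tilde T(t)\mathcal W=\iota+O(t/\epsilon)$ on $\Lambda$. Together with (8.2), this gives
$$1_\Lambda\tilde T(t)(\mathcal G+\mathcal W\ell)=I+O(K_kt/|\epsilon|)\qquad\text{on }\ell^1(\Lambda).$$
Since $N_{k+1}^2K_k\le t^{-1/10}$, the error is small. Undoing the row multiplication costs a factor $Ct^{-2}$, and passing to $\ell^2$ costs $CN_{k+1}^2$. Hence $1_\Lambda T(t\omega)$ has a right inverse of norm at most $t^{-5}$. ∎

## 9. Estimates on the measure of resonant amplitudes

Away from $\Gamma$, the first order terms provide one non-resonant amplitude.

**Lemma 9.1.** *Let $k_0\le k\le k_0+2J$, $\mathcal E_k\neq\emptyset$, and $\delta=\delta_k$. Suppose that $|\theta-n|\ge\delta$ for all $n\in Q(2N_k)$. Then $\lambda_k(\theta)\ge\delta^{30}$ for some $\epsilon\in[\delta^{10},2\delta^{10}]$.*

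*Proof.* These $\epsilon$ lie in $U_k$ by the choice of $\epsilon_0$. Put $N=N_k$. By (7.5),
$$T_{Q_k}(\theta)=\mathsf D+\epsilon R+O(\epsilon^2).$$
Here $\mathsf D$ is diagonal with entries $A_{-a\epsilon}(\theta+m)$, and $R$ only couples sites whose difference lies in $\mathcal S$.

Call $m$ *singular* if $||\theta+m|-1|\le c\delta$, with $c$ small. At the other sites $\|\mathsf D(m)^{-1}\|\le C\delta^{-2}$ by (4.2). At a singular site, (4.6) shows that $\|\mathsf D(m)^{-1}\|\le N^5\delta^{-10}$ except for a set of $\epsilon$ of measure $O(\delta^{10}N^{-5})$. There are $O(N^4)$ sites, so we can choose $\epsilon$ outside all these sets.

Two singular sites cannot differ by $\sigma\in\mathcal S$. Indeed, the unit circles centred at $0$ and $\sigma$ meet transversally at the points $\zeta^{\pm2}\sigma\in\Gamma$. So $\theta$ would be closer than $\delta$ to $Q(2N)$.

Consequently $\|\mathsf D^{-1}R\mathsf D^{-1}\|\le CN^5\delta^{-12}$. The operator $Z=\mathsf D^{-1}T_{Q_k}-I$ therefore satisfies
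$$\|Z\|\le CN^5,\qquad\|Z^2\|\le CN^{10}\delta^8\ll1.$$
Hence $\|T_{Q_k}^{-1}\|\le CN^{10}\delta^{-10}$. Finally, $H_{Q_k}\ge T_{Q_k}T_{Q_k}^*$. ∎

**Proposition 9.2.** *Let $k\ge k_0$, and suppose that*
$$t:=\min_{n\in Q(2N_k)}|\theta-n|\ge\delta_k.$$
*Then the set of $\epsilon\in I_k$ for which $\theta$ is nearly $k$-resonant has measure at most $\eta_k$.*

*Proof.* We use induction on $k$.

*Case 1: $t\le\delta_{k-2J}$.* Write $\theta=n+t\omega$ with $n\in Q(2N_k)$. Since $n+Q_k\subset Q_{k+1}$, Lemma 8.1 gives $\lambda_k(\theta)\ge\delta_k^{10}$ unless $|\epsilon|<t^{1/10}$. This interval has length at most $2\exp(-N_{k-3J}/10)\le\eta_k$.

*Case 2: $t>\delta_{k-2J}$.* Cover $I_k$ by $O(1/\rho_k)$ intervals $I$ of radius $\rho_k/40$ with centres in $\mathcal E_k$. By (7.4), Lemma 6.1 applies with $z=\epsilon$, provided that each $I$ contains a point where $\lambda_k(\theta)\ge\delta_k^{30}$. It then gives total measure at most $C\exp(-N_k^{0.09})\le\eta_k$.

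If $k\le k_0+2J$, each $I$ contains the point from Lemma 9.1, because $\epsilon_0\le\rho_k/100$.

If $k>k_0+2J$, apply the induction hypothesis at the scales $k-2J<l\le k-J$ to all points $\theta+m$ with $\|m\|\le N_k+2N_{k-J}$. This is allowed because $t>\delta_l$. The exceptional sets have total measure at most
$$CN_k^4\exp(-N_{k-6J})<\rho_k/40.$$
Choose $\epsilon\in I$ outside them. By (7.4), none of these points is $l$-resonant for $V_k(\epsilon)$. By $(2)_{k-J}$, every point of $\theta+Q_k$ is $(k-J)$-good. Lemma 5.6 now gives $\lambda_k(\theta)\ge\delta_k$. ∎

## 10. Proof of Theorem 2.1

Let $\mathcal E=\bigcap_k\mathcal E_k$. By (7.1) and (7.2), the $v_k$ converge in $\mathcal X_1$, uniformly on $\mathcal E$, to a real symmetric zero $v$ of $\Psi$. Put $u_\epsilon=\epsilon v$ and $\mu_\epsilon=\mu(v)$. These solve (1.1), and (2.3) follows from (7.1) and (7.5).

For $\epsilon\ne0$ all coefficients on $\mathcal S$ are nonzero. A period $y$ must then satisfy $m\cdot y\in2\pi\mathbb Z$ on the dense group $\Gamma$. So $y=0$.

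It remains to prove (2.2). Put $L=N_{k+10J}$. By (4.1), every $m\in Q(L)\setminus Q(3N_k)$ has Euclidean distance at least $1/(2L)\ge\delta_k$ from $Q(2N_k)$. Proposition 9.2 gives
$$\operatorname{mes}(\mathcal E_k\setminus\mathcal E_{k+1})\le CL^4\eta_k=CL^4\exp(-L^{\tau^{14}}).$$
For such $m$ the set $m+Q_k$ misses $\mathcal S\cup\{0\}$. By (4.5), $\lambda_k(m)\ge cL^{-8}$ whenever $|\epsilon|\le L^{-9}$, so these amplitudes are not removed at step $k$. Only steps with $L\ge r^{-1/9}$ can therefore affect $[-r,r]$. Summing over them gives (2.2) with $\alpha=\tau^{14}/10$. ∎

# Appendix

## 11. Verification of the assumptions

We prove Theorem 2.4. In this section $k=|\xi|$, and the critical wave number is left unscaled.

### 11.1 Reaction–diffusion systems

For $D\Delta u+f(u,\mu)=0$, with $D$ invertible and $f(0,\mu)=0$, take
$$A(\xi)=\frac{f_u(0,0)-(\xi\cdot\xi)D}{1+\xi\cdot\xi},\qquad B(\xi)=\frac1{1+\xi\cdot\xi},\qquad F=f-f_u(0,0)u,\qquad P=0.$$
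Part (c) follows by applying this to $\Delta u+(1+\mu)f(u_0+u)=0$, with $p=1$.

For (b), put $\gamma=\mathsf A\sqrt{D_1/D_2}$ and $\mathsf B=(1+\gamma)^2+\mu$, and subtract the constant state $(\mathsf A,\mathsf B/\mathsf A)$. The linearization has determinant
$$(\sqrt{D_1D_2}\,k^2-\mathsf A)^2-\mu D_2k^2.$$
At the critical point its kernel is spanned by $(1,-\gamma(1+\gamma)/\mathsf A^2)$. Thus A2 holds with $p=2$.

The first condition of A4 holds because the $\mu$-derivative of the determinant is nonzero. The terms relevant to A4 are
$$\big(\mu u_1+(1+\gamma)^2\mathsf A^{-1}u_1^2+2\mathsf Au_1u_2\big)\,(1,-1).$$
Hence $\phi^*$ does not annihilate $(1,-1)$. On the kernel vector the quadratic part of the bracket equals $(1-\gamma^2)/\mathsf A$. So $a\neq0$ when $\gamma\ne1$.

### 11.2 Bénard–Marangoni convection

*Assumptions A1 and A3.* Put $\varkappa=(1+\xi\cdot\xi)^{1/2}$ and $\|f\|_\xi=\|f'\|_{L^2}+|\varkappa|\|f\|_{L^2}$ on $(0,1)$. Call a family of operators *admissible* if it is holomorphic in a strip and uniformly bounded with respect to these norms and their duals.

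The weak divergence $\operatorname{div}_\xi$, defined on $L^2$, is admissible. By the Lax–Milgram lemma, so is $\mathcal K=(\xi\cdot\xi-\partial_z^2)^{-1}$ with the boundary conditions for $\vartheta$.

Let $\langle U\rangle$ be the vertical average of $U_h$. For $U_h(0)=0$ define
$$\mathcal J_\xi U_h=\Big(U_h,\,-i\xi\cdot\int_0^z(U_h-\langle U\rangle)\Big).$$
Let $\mathcal U_0f$ solve the weak Stokes problem with force $f$, trial fields $\mathcal J_\xi U_h$ and test fields $\mathcal J_{-\xi}\tilde U_h$. The Dirichlet form is uniformly coercive in $\|\mathcal J_\xi U_h\|_\xi$ for real $\xi$. An imaginary shift of $\xi$ is a relative perturbation of size $O(|\operatorname{Im}\xi|)$. Thus $\mathcal U_0$ is admissible.

Regard a constant horizontal vector as a body force. Reflection symmetry gives $\langle\mathcal U_0\xi\rangle=h(\xi)\xi$, where $\varkappa^2h$ is bounded and holomorphic. Testing with $U_h=\min(1,\varkappa z)\xi$ gives $\varkappa^2h\ge c$ for real $\xi$. Hence $|\varkappa^2h|\ge c/2$ in a narrower strip.

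For real $\xi\ne0$, the divergence free Stokes solution is
$$\mathcal U_0f-\frac{\xi\cdot\langle\mathcal U_0f\rangle}{h\,\xi\cdot\xi}\,\mathcal U_0\xi. \tag{11.1}$$
The Marangoni force is the functional $\tilde U\mapsto-i\vartheta(1)\,\xi\cdot\tilde U_h(1)$. It depends admissibly on $\vartheta$, since $|\varkappa|^{1/2}|f(1)|\le C\|f\|_\xi$. For this force $\langle\mathcal U_0f\rangle$ is a holomorphic multiple of $\xi$, so (11.1) has no singularity. We obtain the admissible operator
$$\mathcal U_M\vartheta=\vartheta(1)\,(i\xi W'/k^2,\,W),$$
where
$$(\partial_z^2-k^2)^2W=0,\qquad W(0)=W'(0)=W(1)=0,\qquad W''(1)=-k^2.$$

Put $j=\mathrm{Ma}\,w-\operatorname{div}_\xi(\vartheta U)$ and $f=-\mathrm{Pr}^{-1}\operatorname{div}_\xi(U\otimes U)$. With an additional unknown $g\in\mathbb C^2$, system (1.2) becomes
$$\vartheta=\mathcal Kj,\qquad U=\mathcal U_M\mathcal Kj+\mathcal U_0f-\frac{\mathcal U_0g}{h\varkappa},\qquad\frac{\xi\cdot\xi}{\varkappa^2}\,g=\frac{\xi\,(\xi\cdot\langle\mathcal U_0f\rangle)}\varkappa. \tag{11.2}$$
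Write $\mathrm{Ma}=M_c+\mu$, with $M_c$ defined below. Then (11.2) has the form (1.1), with $X=H^1(0,1)^4\times\mathbb C^2$ and the $L^2$-valued map $F=(\mu w,\vartheta U,U\otimes U)$. Thus A1 holds. Since $\mathcal U_M=0$ at $\xi=0$, A3 holds with $P$ the projection onto $g$.

*Assumption A2.* The linear part of (11.2) is block triangular, and its $U$-block is a rank one perturbation of the identity. For $k>0$ it is invertible exactly when $1-M_c\Theta(1)\neq0$, where $\Theta=\mathcal KW$. Solving the two ordinary differential equations gives Pearson's formula [P]:
$$\frac1{\Theta(1)}=M(k):=\frac{8k^2\cosh k\,(\sinh k\cosh k-k)}{\sinh^3k-k^3\cosh k}.$$
This function tends to infinity at $0$ and at $\infty$. Let $M_c=\min M$, so that $M_c\le M(2)<80$.

For odd $n$, the coefficients of $k^n/n!$ in the numerator and denominator are
$$a_n=n(n-1)\big(2\cdot3^{n-2}+18-8n\big),\qquad b_n=\tfrac14(3^n-3)-n(n-1)(n-2).$$
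Both vanish for $n=1,3$. Also $a_5>0=b_5$, and $a_n>80b_n>0$ for $n\ge11$. The sequence $a_n-M_cb_n$ therefore has at most two sign changes.

By Descartes' rule for power series, $M-M_c$ has at most two positive zeros, counted with multiplicity. So the minimum is unique and non-degenerate, and A2 holds with $p=2$.

*Assumption A4.* We first show that $W>0$ in $(0,1)$. The function $y=W''-k^2W$ solves $y''=k^2y$ and has $y(1)<0$. Moreover
$$W(z)=k^{-1}\int_0^z\sinh k(z-z')\,y(z')\,dz'.$$
Since $W(1)=0$, the function $y$ changes sign exactly once, from positive to negative, at some $z_0$. Hence $W>0$ on $(0,z_0]$. The maximum principle gives $W>0$ on $(z_0,1)$.

Up to a constant factor, the critical mode has temperature $M_c\Theta$ and velocity $(i\xi W'/k^2,W)$. By (11.2), a source $j$ contributes to $\phi^*BF$ a fixed nonzero multiple of
$$(\mathcal Kj)(1)=\frac1{k\cosh k}\int_0^1j\sinh kz\,dz.$$
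This is positive for $j=W$, which proves the first condition of A4.

Next, $a=a_0+a_1/\mathrm{Pr}$, where $a_0$ comes from $\operatorname{div}(\vartheta U)$ and $a_0,a_1$ do not depend on $\mathrm{Pr}$. The two interacting wave vectors form the angle $2\pi/3$. So $a_0$ is a nonzero multiple of
$$\int_0^1(W'\Theta+2W\Theta')\sinh kz\,dz=\int_0^1W\,(\Theta'\sinh kz-k\Theta\cosh kz)\,dz.$$
The last bracket vanishes at $0$ and has derivative $-W\sinh kz<0$. Thus $a_0\ne0$, and $a$ vanishes for at most one value of $\mathrm{Pr}$.

Theorem 2.1 now gives weak solutions of (1.2) which are smooth in $x$ with values in $H^1(0,1)$. The pressure is recovered mode by mode, with only a polynomial loss by (4.1). Elliptic regularity makes the solutions smooth. ∎

## 12. Lattice points in thin semi-algebraic sets

**Lemma 12.1.** *Let $\square\subset\square'$ be concentric closed squares of sides $r$ and $2r\le1/2$. Let $\mathsf q$ be a real polynomial of degree at most $n$, where $n\geq1$, and let $L\ge1$. Suppose that every line meets $E=\{\mathsf q\le0\}\cap\square'$ in measure at most $\eta$, where $\eta\le\min(r/10,cL^{-2})$ and $c$ is a small absolute constant. Then, for every $\theta$,*
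$$\#\big((\theta+Q(L))\cap E\cap\square\big)\le Cn^4L^{2/3}.$$

*Proof.* Call the points to be counted *marked*. By (4.1) they are at least $1/(2L)$ apart, and three of them are either collinear or span a triangle of area at least $1/(32L^2)$. A line meets $E$ in at most $n+1$ intervals, each of length at most $\eta$. It therefore contains at most $n+1$ marked points.

Each marked point lies within $2\eta$ of the zero set of $\mathsf q$ in $\square'$. This zero set is a union of $O(n^3)$ points and monotone convex or concave arcs. To see this, pass to the squarefree part of $\mathsf q$ and treat the linear factors separately. Cut the remaining curve at singular points, inflection points, points with horizontal or vertical tangent, and the boundary of $\square'$. Bézout's theorem gives $O(n^2)$ cut points, each with $O(n)$ branches.

Move each marked point by at most $2\eta$ onto one of these pieces. Areas of triangles change by $O(\eta)$. On a given piece, order the points and divide them into groups of $n+2$ consecutive ones. Each complete group contains a triangle of area at least $1/(64L^2)$.

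If the $i$-th group occupies a subarc of length $l_i$ and total turning $\gamma_i$, it follows that $l_i^2\gamma_i\ge1/(64L^2)$. The subarcs do not overlap, so $\sum l_i\le C$ and $\sum\gamma_i\le\pi/2$. By Hölder's inequality, the number of complete groups is at most
$$4L^{2/3}\sum_il_i^{2/3}\gamma_i^{1/3}\le CL^{2/3}.$$
Each piece thus carries $O(nL^{2/3})$ points. ∎
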